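\documentclass{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[itemize]{label=--}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\bG}{\mathbf{G}}
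\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\wt}{\widetilde}
\newcommand{\indf}{\mathbf{1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Euler systems and fixed points of cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Cai, Fan and Lai that special cycles attached to spherical varieties satisfy tame norm relations. The relative Satake isomorphism and its inversion are replaced by a count of the orbits of a finite cyclic group. The same count treats the strongly tempered, Friedberg--Jacquet and twisted Friedberg--Jacquet settings.
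\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Euler systems bound Selmer groups, and they account for many of the known cases of the Bloch--Kato conjecture. Their tame norm relations compare classes over two fields whose conductors differ by one auxiliary prime, and the Euler factor at that prime has to appear in the comparison. This used to be checked separately for each system. Cai, Fan and Lai \cite{CFL} found a uniform statement for special cycles attached to spherical varieties, and deduced it from unramified harmonic analysis on those varieties.

In this paper we prove their theorem without that harmonic analysis. At a prime of norm $q$, the norm relation amounts to a congruence modulo $q-1$, and we obtain the congruence by discarding orbits whose size is a multiple of $q-1$. Table~\ref{tab} lists the main examples.

\begin{table}[ht]
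  \centering
  \begin{tabular}{l|l|l}
    Spherical variety & Local types (\S\ref{ss:types}) & Euler system due to\\ \hline
    $\U(n)\backslash\U(n)\times\U(n+1)$ & (ST) & Lai--Skinner \cite{LS}\\
    $\U(n)\times\U(n)\backslash\U(2n)$ & (FJ) & Graham--Shah \cite{GS}\\
    Twisted Friedberg--Jacquet & (FJ), (UFJ) & Cai--Fan--Lai \cite{CFL}
  \end{tabular}
  \caption{Examples covered by Theorem~\ref{thm:main}}
  \label{tab}
\end{table}

\subsection{Main result}
Fix a prime $p$ and a CM extension $E/F$, and let $\bT=\U(1)$ be its norm one torus. Let $\bH\subseteq\bG$ be connected reductive groups over $F$ with compatible Shimura data, whose Shimura varieties are defined over $E$ and satisfy
\[
  d:=\dim\Sh_\bG=2\dim\Sh_\bH+1.
\]
We fix a neat level for $\bG$ and a character $\nu:\bH\to\bT$.

Let $\mathscr{L}$ consist of the primes $\ell\nmid p$ of $F$ which split in $E$, except for the finitely many that violate the good reduction conditions of Assumption~\ref{ass}. Choose a prime $\lambda$ of $E$ over each $\ell\in\mathscr{L}$. Write $\mathscr{R}$ for the set of square-free products of primes in $\mathscr{L}$, and $E[\m]$ for the ring class field of conductor $\m$.

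\begin{theorem}[{\cite[Theorem 1.1]{CFL}}]\label{thm:main}
  Suppose that $\mb{X}=\bH\backslash\bG$ is spherical, and that $\nu$ is combinatorially trivial and induces the non-trivial Shimura datum $z\mapsto\bar z/z$ on $\bT$. For $\ell\in\mathscr{L}$, let $\sh{H}_\ell$ be the Hecke polynomial attached to $\mb{X}$ (Definition~\ref{def:Hecke}). Then there are classes
  \[
    z_\m\in\mathrm{H}^{d+1}_{\mathrm{cont}}\big(\Sh_{\bG/E[\m]},\Z_p(\tfrac{d+1}{2})\big),\qquad\m\in\mathscr{R},
  \]
  such that $z_1$ is the class of the special cycle and
  \[
    \Tr_{E[\m]}^{E[\m\ell]}z_{\m\ell}=\sh{H}_\ell(\Fr_\lambda^{-1})\cdot z_\m\qquad\text{whenever }\m,\m\ell\in\mathscr{R}.
  \]
\end{theorem}

\begin{remark}
  The statement follows the conventions of \cite{CFL}.
  \begin{itemize}
    \item The Hecke polynomial is defined in \cite[Definition 3.17]{CFL} for three types of local data, and referring to it presupposes that one of them occurs at $\ell$. We treat all three. Combinatorial triviality means that $\nu$ is trivial on $\bH\cap\bB$ for a Borel subgroup $\bB$ with $\bH\bB$ open. It holds in each type and will not be needed separately.
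    \item The datum on $\bT$ and the fields $E[\m]$ are normalized as in \cite[\S 4.3]{CFL}; see \S\ref{ss:Galois}. The Tate twist is the codimension of the special cycle, as in \cite[Proposition 4.8]{CFL}. It is misprinted as $d$ in \cite[Theorem 1.1]{CFL}.
  \end{itemize}
\end{remark}

\subsection{Idea of proof}
We keep the framework of \cite{CFL}. Embed $\bH$ in $\wt\bG=\bG\times\bT$ as the graph of $\nu$. Functions on the ad\`elic quotient give cycles, so the theorem reduces to a local statement at $\ell$: the Hecke polynomial $\sh{L}$ sends the basic function $\Phi$ to a trace for a certain action of $\mathbb{F}_q^\times$. On a free orbit, every invariant function is a trace. It therefore suffices to show that $q-1$ divides $(\sh{L}\cdot\Phi)(x)$ when the orbit of $x$ is not free. There are two steps.
\begin{enumerate}
  \item If the orbit of $x$ is not free, then $x$ is fixed by an entire integral cocharacter $\theta$, and $\theta$ is one of the weights from which $\sh{L}$ is built (Proposition~\ref{prop:stab}).
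  \item Modulo $q-1$, only the cosets coming from the centralizer of $\theta$ contribute to $(\sh{L}\cdot\Phi)(x)$. On that centralizer, $\sh{L}$ has a factor congruent to $1-\theta(\varpi)$, and $\theta(\varpi)$ fixes $x$ (Proposition~\ref{prop:div}).
\end{enumerate}

Both steps are visible for Heegner points, where $\bG=\GL_2$ and $\bH$ is the diagonal torus. The non-free orbits lie over the apartment of $\bH$ in the tree. At a vertex of that apartment, the roots of unity in $\theta(t)=\diag(t,1)$ fix two neighbours and permute the other $q-1$ transitively. In
\[
  \sh{L}=1-q^{-1}T_\ell\mathtt{T}+q^{-1}S_\ell\mathtt{T}^2,
\]
the contributions of the two fixed neighbours to the middle term cancel the two outer terms modulo $q-1$.

Apart from the structure theory of reductive groups, the proof uses the classical Satake isomorphism, canonical models, and the cycle class map.

\subsection{Arithmetic applications}
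The passage from Theorem~\ref{thm:main} to Galois cohomology and Selmer groups is unchanged, and we refer to \cite[\S\S 1.4, 4.3, 4.4]{CFL} for it. That paper also discusses a conditional variant for Eisenstein classes. It is not part of Theorem~\ref{thm:main}, and we do not consider it.

\subsection{Related works}
\subsubsection{Harmonic analysis}
The proof in \cite{CFL} computes $\sh{L}\cdot\Phi$ from Sakellaridis's relative Satake isomorphism and its inverse \cite{Sak13,Sak18}, and then sets $q=1$. It locates the non-free orbits by degenerating a torus bundle to the boundary of a toroidal embedding. At the non-split places of the twisted Friedberg--Jacquet setting, it first has to establish a Cartan decomposition and a formula for spherical functions. None of these steps is needed here. The reduction to a divisibility for functions on the homogeneous space is taken from \cite{LS,CFL}, and Shah \cite{ShahZeta} gives a related criterion in terms of double cosets. The norm relations of \cite{GS,LS} were obtained by the zeta integral method of \cite{LSZ}.

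\subsubsection{Congruences for Hecke polynomials}
The closest precedent for our argument is Zhao's divisibility lemma \cite[Lemma 3.1]{Zhao}, which builds on work of Boumasmoud \cite{BouSeed,BouNorm}. For split groups, Proposition~\ref{prop:div} is essentially that lemma in dual form, and the idea of letting $\mathbb{F}_q^\times$ act freely through a minuscule cocharacter is found there. We prove it using the constant term in place of Boumasmoud's seed relation, in a form that also covers the non-split case. Restricting a Hecke operator to fixed points is also the principle behind the Brauer homomorphism of Treumann and Venkatesh \cite{TV}.

Zhao applies the congruence at the base point, for a Hecke action defined formally on double cosets. That action need not agree with the action of Hecke correspondences on cycles \cite{ShahDescent}. For the geometric action one needs a congruence on \emph{every} non-free orbit. Proposition~\ref{prop:stab}, which produces a cocharacter on every such orbit, is the new ingredient.

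\subsubsection{Cartan decomposition}
Lemma~\ref{lem:Cartan} is a special case of the generalized Cartan decomposition of \cite{GN} and \cite[\S 2.3]{Sak12}. We include a direct proof. Its choice of torus comes from the local structure theorem; see \cite{Knop} and \cite[\S 2.1]{Sak12}. The last step of Proposition~\ref{prop:stab} is close to the stabilizer computation behind Loeffler's wild norm relations \cite{Loe}.

\section{Spherical varieties}\label{sec:sph}
In this section and the next, $F$ denotes the completion at $\ell$. It has ring of integers $\Or$, uniformizer $\varpi$, and residue field of size $q$. Put $R=\Z[q^{-1}]$. Italic letters denote the $F$-points of the groups written in bold. We identify $\bT$ with $\Gm$, and set
\[
  \wt\bG=\bG\times\Gm,\qquad\wt\bH=\{(h,\nu(h))\,|\,h\in\bH\},\qquad\wt X=\wt H\backslash\wt G.
\]
Let $s$ be the identity cocharacter of the factor $\Gm$. Let $W$ be the relative Weyl group, and let $2\rho$ and $2\check\rho$ be the sums of the positive roots and coroots.

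\subsection{Three local types}\label{ss:types}
The following are the settings of \cite[\S\S 3.4.1--3.4.3]{CFL}.
\begin{itemize}[leftmargin=4em]
  \item[(ST)] \emph{Strongly tempered.} The group $\bG$ is split and has a Borel subgroup $\bB$ such that $\bH\bB$ is open and $\bH\cap\bB=1$. Every simple root $\alpha$ is of split type T. This means that the standard parabolic $\bP_\alpha$ of semisimple rank one satisfies $\bH\cap\bP_\alpha\simeq\Gm$. We write $\theta_\alpha:\Gm\to\bH\cap\bP_\alpha$ for an isomorphism.
  \item[(FJ)] \emph{Friedberg--Jacquet.} Here $V=V_+\oplus V_-$ with $\dim V_\pm=n$, and
  \[
    \bG=\GL(V),\qquad\bH=\GL(V_+)\times\GL(V_-),\qquad\nu(h)=\det(h|V_+)/\det(h|V_-).
  \]
  \item[(UFJ)] \emph{Unitary Friedberg--Jacquet.} Here $V=V_+\oplus V_-$ is a Hermitian space over the unramified quadratic extension of $F$, and $V_\pm$ are isotropic of dimension $n$. The group $\bH$ is the stabilizer of $V_+$ and $V_-$ in $\bG=\U(V)$. The character $\nu$ is given by the same formula, so it is the norm of $\det(h|V_+)$.
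\end{itemize}

\subsection{Colors}
In type (ST), the Hecke polynomial is defined through the \emph{colors} of $\wt\bH\backslash\wt\bG$, that is, its prime divisors stable under $\bB\times\Gm$. A color $D$ determines a coweight $v_D$ of $\wt\bG$: a rational eigenfunction of weight $\chi$ for this Borel subgroup has order $\bra\chi,v_D\ket$ along $D$. The following description is well known.

\begin{lemma}\label{lem:colors}
  In type (ST), the coweights $v_D$ and the cocharacters $(\theta_\alpha,\nu\theta_\alpha)$ are the same up to conjugation and inversion. Moreover, $\bra2\rho,v_D\ket=1$.
\end{lemma}
\begin{proof}
  The pair $(\wt\bG,\wt\bH)$ is again of type (ST), so we may drop the tildes. A color is not $\bG$-stable, so it is moved by some $\bP_\alpha$. The torus $\bH\cap\bP_\alpha$ acts on $\bP_\alpha/\bB\simeq\mathbb{P}^1$ with one free orbit and two fixed points. The colors moved by $\bP_\alpha$ are the closures $D$ of $\bH y\bB$, where $y\bB$ is one of these fixed points.

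  Choose $y\in P_\alpha$ so that $\theta=y^{-1}\theta_\alpha y$ lies in a given maximal torus of $\bB$. Since the action on $\mathbb{P}^1$ is faithful, $\bra\alpha,\theta\ket=-1$ after possibly inverting $\theta_\alpha$. If $x_{-\alpha}$ parametrizes the root subgroup of $-\alpha$, then the curve
  \[
    t\mapsto y\,x_{-\alpha}(t)=\theta_\alpha(t)\,y\,x_{-\alpha}(1)\,\theta(t)^{-1}
  \]
  crosses $D$ transversally at $t=0$. An eigenfunction of weight $\chi$ restricts to a non-zero multiple of $t^{-\bra\chi,\theta\ket}$ on it. Hence $v_D=-\theta$.

  Since $\bH$ is connected reductive, $\theta_\alpha$ has determinant $1$ on $\mathfrak{h}/(\mathfrak{h}\cap\mathfrak{p}_\alpha)\simeq\mathfrak{g}/\mathfrak{p}_\alpha$. This says that $\bra2\rho-\alpha,\theta\ket=0$, which gives the last claim.
\end{proof}

\subsection{Hecke polynomials}\label{ss:Hecke}
Suppose that $\bG$ is reductive over $\Or$, and put
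\[
  K=\bG(\Or),\qquad K^0=K\times\Or^\times,\qquad K^1=K\times(1+\varpi\Or).
\]
The Hecke algebra of $(\wt G,K^0)$ acts on $K^0$-invariant functions on $\wt X$ by
\[
  (\sh{L}\cdot\Phi)(x)=\sum_{y\in\wt G/K^0}\sh{L}(y)\Phi(xy).
\]
Let $\Lambda$ be the cocharacter lattice of a maximal split torus of $\wt\bG$ over $\Or$. We use three standard properties of the classical Satake transform $\sh{L}\mapsto\hat{\sh{L}}$ \cite[\S 4.2]{Car}. They hold for every reductive group over $\Or$.
\begin{enumerate}[label=(S\arabic*)]
  \item It is an isomorphism from the complex Hecke algebra to $\C[\Lambda]^W$.
  \item For dominant $\mu$, the indicator function of $K^0\mu(\varpi)K^0$ has transform $\sum_{\eta\leq\mu}a_\eta q^{\bra\rho,\eta\ket}e^\eta$, with $a_\eta\in R$ and $a_\mu=1$.
  \item If $\bP=\mb{M}\mb{U}$ is a parabolic subgroup over $\Or$ with modulus character $\delta$, then the Hecke operator $m\mapsto\delta(m)^{1/2}\sum_{u\in U/\mb{U}(\Or)}\sh{L}(mu)$ on $M$ has the same transform as $\sh{L}$.
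\end{enumerate}

\begin{definition}[{\cite[Definition 3.17]{CFL}}]\label{def:Hecke}
  The Hecke operator $\sh{L}$ attached to $\mb{X}$ is given by
  \[
    \hat{\sh{L}}=\prod_{\theta\in\Theta^\circ}(1-q^{-r}e^\theta),
  \]
  where the number $r$ and the $W$-stable multiset $\Theta^\circ$ are as follows.
  \begin{itemize}[leftmargin=4em]
    \item[(ST)] $r=\frac12$, and $\Theta^\circ$ consists of minuscule coweights, with $\Theta^\circ\sqcup(-\Theta^\circ)$ equal to the multiset $\Theta$ of \cite[\S 7.1]{Sak13}. The members of $\Theta$ are by definition the $W$-conjugates of the $\pm v_D$. Their multiplicities will not matter.
    \item[(FJ)] $r=\frac12$ and $\Theta^\circ=\{\epsilon_i+s\,|\,1\leq i\leq 2n\}$.
    \item[(UFJ)] $r=1$ and $\Theta^\circ=\{\pm\epsilon_i+2s\,|\,1\leq i\leq n\}$.
  \end{itemize}
  Here the $\epsilon_i$ are the standard cocharacters of a maximal split torus of $\bG$. The \emph{Hecke polynomial} $\sh{H}_\ell(\mathtt{T})$ is $\sh{L}$, written as a Laurent polynomial in $\mathtt{T}=e^s$ over the Hecke algebra of $G$.
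\end{definition}

In each type we have
\begin{equation}\label{eq:parity}
  \bra\rho,\theta\ket\equiv r\pmod{\Z}\qquad\text{for all }\theta\in\Theta^\circ.
\end{equation}
Indeed, the class of $\bra\rho,\theta\ket$ modulo $\Z$ is $W$-invariant. In type (ST) we apply Lemma~\ref{lem:colors}, and in the other two types $\bra2\rho,\epsilon_1\ket$ equals $2n-1$ and $4n-2$ respectively. By \eqref{eq:parity} and (S2), the function $\sh{L}$ takes values in $R$.

\begin{remark}
  In type (ST), the minuscule property belongs to the set-up in which \cite[\S 3.4.1]{CFL} defines $\sh{L}$. It is no restriction, since the $v_D$ are minuscule for every pair of type (ST) with $\bH$ reductive \cite[Corollary 7.3.4]{SW}. In type (UFJ), our $\epsilon_i$ is written $2\epsilon_i$ in \cite{CFL}. The proof uses $r$ only through \eqref{eq:parity}, so it also covers the normalization $r=-1$ displayed there.
\end{remark}

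\section{Local computations}\label{sec:local}

\subsection{Assumptions}
\begin{assumption}\label{ass}
  The group $\bG$ is reductive over $\Or$, and the level at $\ell$ is $K=\bG(\Or)$. In type (ST), we also require the following.
  \begin{enumerate}
    \item $\bH$ extends to a closed reductive subgroup over $\Or$, and $\nu$ extends to it.
    \item $\bB$ can be chosen over $\Or$ so that $\bH\times\bB\to\bG$ is an open immersion and $\bH\cap\bP_\alpha\simeq\Gm$ over $\Or$ for all simple $\alpha$.
    \item The residue characteristic exceeds $\bra2\rho,2\check\rho\ket$.
  \end{enumerate}
\end{assumption}

In the global setting this excludes finitely many primes. Only (2) needs comment. The Borel subgroups $\bB$ with $\bH\bB$ open form an open subvariety of the flag variety. It is an $\bH$-torsor, and over it the groups $\bH\cap\bP_\alpha$ form families of one-dimensional tori. These properties spread out to almost all primes. The torsor then has an $\Or$-point by Lang's theorem and Hensel's lemma, and a torus over $\Or$ is split if its generic fibre is.

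\subsection{Generalized Cartan decomposition}
This subsection concerns type (ST) only. It is the only place where condition (3) is used.

\begin{lemma}\label{lem:Cartan}
  There is a maximal torus $\mb{A}\subseteq\bB$ over $\Or$ such that $G=HA^-K$, where
  \[
    A^-=\{a\in A\,|\,\alpha(a)^{-1}\in\Or\text{ for all simple roots }\alpha\}.
  \]
\end{lemma}
\begin{proof}
  We have $\mathfrak{g}=\mathfrak{h}\oplus\mathfrak{b}$ over $\Or$. Let $\omega_H$ and $\omega_B$ generate the top exterior powers of the summands, and define $f\in\Or[\bG]$ by
  \[
    \omega_H\wedge g\omega_B=f(g)\,\omega_H\wedge\omega_B.
  \]
  Then $f(1)=1$ and $f(hgb)=f(g)\chi(b)$, where $\chi=2\rho$. For $g\in G$, we have $f(g)\neq0$ exactly when $\bH g\bB$ is open, that is, when $g\in HB$.

  The differential $\xi=df_1$ lies in the affine space of linear forms on $\mathfrak{g}$ which extend $d\chi$. The unipotent radical $\mb{N}$ of $\bB$ acts simply transitively on this space over $\Or$. To see this, choose root vectors $X_\beta$ for any maximal torus of $\bB$, and let $\xi_0$ be the extension of $d\chi$ that kills them. For $n=\prod_{\beta>0}x_\beta(u_\beta)$, the value $\xi_0(\Ad(n)X_{-\beta})$ is $\pm\bra\chi,\check\beta\ket u_\beta$ plus a polynomial in the coordinates of smaller height, and $\bra\chi,\check\beta\ket$ is a unit by (3). Consequently the stabilizer $\mb{A}$ of $\xi$ in $\bB$ is a maximal torus over $\Or$. Let $\mb{N}^-$ be opposite to $\mb{N}$ with respect to $\mb{A}$.

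  Given $g\in G$, scale the function $y\mapsto f(gy)$ so that it lies in $\Or[\bG]$ and has non-zero reduction. By $\bB$-equivariance, the reduction is non-zero on $\mb{N}^-$. There it is a polynomial in the root coordinates of degree at most $\bra2\rho,2\check\rho\ket<q$, because the weights of $\bigwedge\mathfrak{g}$ lie between $-2\rho$ and $2\rho$. So the scaled function takes a unit value at some $k\in K$. Write $gk\in Hb$ with $b\in B$. Then
  \[
    y\mapsto f(gky)/f(gk)=f(byb^{-1})
  \]
  belongs to $\Or[\bG]$. Its differential $\xi\circ\Ad(b)$ is therefore integral, so it equals $\xi\circ\Ad(n)$ for some $n\in\mb{N}(\Or)$. Thus $a=bn^{-1}$ lies in $A$, we have $g\in HaK$, and $y\mapsto f(aya^{-1})$ belongs to $\Or[\bG]$.

  It remains to show that $a\in A^-$. Let $\alpha$ be simple. The two fixed points of $\bH\cap\bP_\alpha$ on $\bP_\alpha/\bB$ have distinct reductions, so one of them is $x_{-\alpha}(u_0)\bB$ with $u_0\in\Or$. It lies outside $\bH\bB$, so $f(x_{-\alpha}(u_0))=0$. Hence $\alpha(a)u_0$ is a root of
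  \[
    f\big(x_{-\alpha}(\alpha(a)^{-1}u)\big)=f\big(ax_{-\alpha}(u)a^{-1}\big)\in1+u\Or[u].
  \]
  Such a polynomial has no root in $\varpi\Or$. Therefore $\alpha(a)\notin\varpi\Or$.
\end{proof}

\subsection{Stabilizers}
We return to all three types. A cocharacter $\theta$ of $\wt\bG$ over $\Or$ determines a parabolic subgroup $\mb{M}\mb{U}$, where $\mb{M}$ is the centralizer of $\theta$ and the weights of $\theta$ on $\mb{U}$ are positive.

\begin{definition}\label{def:sing}
  A point $x\in\wt X$ is \emph{singular} if there are a cocharacter $\theta$ of $\wt\bG$ over $\Or$ and a finite subgroup $C\subseteq\mb{M}(\Or)$, central in $M$, such that
  \begin{enumerate}[label=(\alph*)]
    \item $\theta(\varpi)$ and $C$ fix $x$;
    \item $\theta$ is conjugate to a member of $\Theta^\circ$;
    \item every orbit of $C$ acting by conjugation on $U/\mb{U}(\Or)$, other than the trivial coset, has size divisible by $q-1$.
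  \end{enumerate}
\end{definition}

If $\theta$ is minuscule, then $C=\theta(\mu_{q-1})$ satisfies (c), where $\mu_{q-1}\subseteq\Or^\times$ is the group of $(q-1)$-st roots of unity. Indeed, $U/\mb{U}(\Or)$ is then a sum of copies of $F/\Or$ on which $\theta(t)$ acts by $t$, and $t-1$ is a unit for $1\neq t\in\mu_{q-1}$. So in types (ST) and (FJ), a point is singular as soon as it is fixed by the image of an integral cocharacter satisfying (b).

\begin{prop}\label{prop:stab}
  For every $x\in\wt X$, either $x$ is singular or its stabilizer in $K^0$ is contained in $K^1$.
\end{prop}
\begin{proof}
  Let $g\in G$ be the first component of a representative of $x$. The stabilizer of $x$ in $\wt G$ is the image of $H$ under
  \[
    j(h)=(g^{-1}hg,\nu(h)).
  \]
  The second alternative thus says that $\nu(h)\equiv1\pmod\varpi$ for all $h\in H\cap gKg^{-1}$.

  \smallskip\noindent\emph{Types (FJ) and (UFJ).}
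  Let $F'$ be the field of scalars of $V$, with ring of integers $\Or'$. The group $gKg^{-1}$ is the stabilizer of a lattice $L\subseteq V$. In type (UFJ), we scale the Hermitian form so that $L$ is self-dual. Let $L_\pm=L\cap V_\pm$, and let $L^\pm$ be the projection of $L$ to $V_\pm$. The projections induce isomorphisms
  \[
    L^+/L_+\simeq L/(L_+\oplus L_-)\simeq L^-/L_-,
  \]
  which commute with every $h\in H\cap gKg^{-1}$. If $L_+\subseteq\varpi L^+$, then $L^+/\varpi L^+$ is a quotient of $L^-/\varpi L^-$. Both have dimension $n$, so they are isomorphic $h$-modules, and $\nu(h)\equiv1$.

  Otherwise, pick $v\in L_+$ outside $\varpi L^+$. There is a linear form $\psi$ on $V$ with $\psi(V_-)=0$, $\psi(L)\subseteq\Or'$ and $\psi(v)=1$. In type (FJ), let $\tau(t)\in H$ multiply $v$ by $t$ and fix $\ker\psi$. Since $L=\Or v\oplus(L\cap\ker\psi)$, the cocharacter $\theta=j\tau$ is defined over $\Or$. It is conjugate to $\epsilon_1+s$, so $x$ is singular.

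  In type (UFJ), self-duality gives $\psi=\bra\,\cdot\,,w\ket$ with $w\in L_-$. The hyperbolic pair $v,w$ spans an orthogonal direct summand of $L$. For $t\in F'^\times$, let $\tau(t)\in H$ multiply $v$ by $t$ and $w$ by $\bar t^{-1}$, and fix their orthogonal complement. Then $\nu(\tau(t))=t\bar t$. The restriction $\theta$ of $j\tau$ to $\Gm$ is defined over $\Or$ and is conjugate to $\epsilon_1+2s$. Take $C=j\tau(\mu_{q^2-1})$, which is central in $M\simeq F'^\times\times\U_{2n-2}(F)\times F^\times$. There is an exact sequence
  \[
    0\to F\to U\to F'^{\,2n-2}\to0,
  \]
  which is also exact on integral points, and $t$ acts on the outer terms by $t\bar t$ and $t$. A coset in $U/\mb{U}(\Or)$ with non-zero image in $(F'/\Or')^{2n-2}$ has an orbit of size $q^2-1$. Every other non-trivial coset lies in $F/\Or$ and has an orbit of size $q-1$. So $x$ is singular.

  \smallskip\noindent\emph{Type (ST).}
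  Both alternatives depend only on $HgK$, so by Lemma~\ref{lem:Cartan} we may assume that $g=a\in A^-$.

  Suppose that $\alpha(a)$ is a unit for some simple root $\alpha$. Then $\beta(a)^{-1}\in\Or$ for every root $\beta$ of $\bP_\alpha$, so $y\mapsto a^{-1}ya$ is an endomorphism of $\bP_\alpha$ over $\Or$. Hence $j\theta_\alpha$ is defined over $\Or$. By Lemma~\ref{lem:colors}, it or its inverse is conjugate to a member of $\Theta^\circ$. So $x$ is singular.

  Otherwise $\beta(a)^{-1}\in\varpi\Or$ for all positive roots $\beta$. Let $h=aka^{-1}\in H$ with $k\in K$. The open sets $\mb{N}^-\bB$ and $k^{-1}\mb{N}^-\bB$ meet in the special fibre. After an unramified extension of $\Or$, we can therefore find integral points $n_1,n_2$ of $\mb{N}^-$ with $kn_1\in n_2\bB$. Each $an_ia^{-1}$ is congruent to $1$ modulo $\varpi$. By Assumption~\ref{ass}(2), it lies in $h_i\bB$ for an integral point $h_i\equiv1$ of $\bH$. Conjugating $kn_1\in n_2\bB$ by $a$ gives $hh_1\in h_2\bB$. Since $\bH\cap\bB=1$, we get $h=h_2h_1^{-1}\equiv1$, and so $\nu(h)\equiv1$.
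\end{proof}

\begin{example}
  The first row of Table~\ref{tab} can also be handled with lattices, so no example in the table needs Lemma~\ref{lem:Cartan}. Here $\bH=\GL(V)$, $\bG=\GL(V)\times\GL(V\oplus F)$ and $\nu=\det$. Suppose that $h\in H$ preserves lattices $L\subseteq V$ and $L'\subseteq V\oplus F$, and that $\det h\not\equiv1$. By Hensel's lemma, $\Or[h]$ contains the projector $e\neq0$ onto the generalized eigenspaces whose eigenvalues are not congruent to $1$. Its image lies in $V$ and has a basis adapted to both $eL$ and $eL'$. Scaling the first basis vector gives the required cocharacter.
\end{example}

\subsection{Divisibility properties}
\begin{prop}\label{prop:div}
  Let $\Phi:\wt X\to R$ be $K^0$-invariant. If $x$ is singular, then $(\sh{L}\cdot\Phi)(x)\in(q-1)R$.
\end{prop}
\begin{proof}
  Take $\theta$ and $C$ as in Definition~\ref{def:sing}, and put $\phi(y)=\Phi(xy)$. By the Iwasawa decomposition, $\wt G/K^0$ is represented by the products $mu$, where $m$ runs over representatives of $M/\mb{M}(\Or)$ and $u$ runs over $U/\mb{U}(\Or)$. Both $\sh{L}$ and $\phi$ are invariant under $C$ on both sides, and $C$ commutes with $m$. Thus
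  \[
    u\mapsto\sh{L}(mu)\big(\phi(mu)-\phi(m)\big)
  \]
  is constant on $C$-orbits. It vanishes on the trivial coset, so by (c) its sum is divisible by $q-1$. Therefore
  \begin{equation}\label{eq:fixed}
    (\sh{L}\cdot\Phi)(x)\equiv\sum_m\sh{L}_M(m)\phi(m)\pmod{(q-1)R},\qquad\text{where }\sh{L}_M(m)=\sum_u\sh{L}(mu)\in R.
  \end{equation}

  Compute Satake transforms on a maximal split torus containing $\theta$, with $\theta$ dominant. By (S3), the Hecke operator $\delta^{1/2}\sh{L}_M$ on $M$ has transform $\hat{\sh{L}}$. By (b), one factor of $\hat{\sh{L}}$ is $1-q^{-r}e^\theta$. The Weyl group of $M$ fixes this factor, and hence also the product of the others. The element $z=\theta(\varpi)$ is central in $M$, and multiplication by $e^\theta$ corresponds to translation by $z$. So (S1), applied to $M$, gives a finitely supported function $Q$ on $M/\mb{M}(\Or)$ with
  \[
    \sh{L}_M(m)=Q(m)-q^kQ(z^{-1}m),\qquad q^k=q^{-r}\delta(z)^{-1/2}.
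  \]
  Here $k=\bra\rho,\theta\ket-r$ is an integer by \eqref{eq:parity}. It follows that the finite sum $Q(m)=\sum_{i\geq0}q^{ik}\sh{L}_M(z^{-i}m)$ lies in $R$. Since $\phi(zm)=\phi(m)$ by (a), the sum in \eqref{eq:fixed} equals
  \[
    (1-q^k)\sum_mQ(m)\phi(m)\in(q-1)R.\qedhere
  \]
\end{proof}

\subsection{Abstract Euler system}
For a $K^1$-invariant function $\Phi'$, write $(\Tr\Phi')(x)=\sum_{k\in K^0/K^1}\Phi'(xk)$.

\begin{cor}\label{cor:local}
  For every $\Phi\in C_c^\infty(\wt X,R)^{K^0}$, there is $\Phi'\in C_c^\infty(\wt X,R)^{K^1}$ with $\Tr\Phi'=\sh{L}\cdot\Phi$.
\end{cor}
\begin{proof}
  Write $\sh{L}\cdot\Phi=\sum_xc_x\indf[xK^0]$, with $x$ running over representatives of $\wt X/K^0$, and put
  \[
    \Phi'=\sum_{x\text{ singular}}\frac{c_x}{q-1}\,\indf[xK^0]+\sum_{x\text{ not singular}}c_x\,\indf[xK^1].
  \]
  This takes values in $R$ by Proposition~\ref{prop:div}. We always have $\Tr\indf[xK^0]=(q-1)\indf[xK^0]$. If $x$ is not singular, then Proposition~\ref{prop:stab} shows that the $q-1$ translates of $xK^1$ under $K^0/K^1$ are disjoint, so $\Tr\indf[xK^1]=\indf[xK^0]$.
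\end{proof}

\section{Construction of Euler systems}
Now $F$ is again the totally real field, $\A$ is its ring of finite ad\`eles, and $K\subseteq\bG(\A)$ is the fixed neat level. The remaining argument is the formal one of \cite{LS,CFL}, which we spell out. We use the functoriality of canonical models and the reciprocity law for tori \cite{Del}.

\subsection{Motivic theta series}
Consider levels $\sh{U}=K'\times J$ in $\wt\bG(\A)$, where $K'$ is a finite intersection of conjugates of $K$ and $J\subseteq\bT(\A)$ is open compact. Let $\sh{D}_\bH\subseteq\sh{D}_\bG$ be the symmetric spaces of the Shimura data, and set
\[
  Y_{\sh{U}}=\wt\bH(F)\backslash\sh{D}_\bH\times\wt\bG(\A)/\sh{U}
  =\bigsqcup_{g\in\wt\bH(\A)\backslash\wt\bG(\A)/\sh{U}}\Sh_\bH\big(\wt\bH(\A)\cap g\sh{U}g^{-1}\big).
\]
The natural map $Y_{\sh{U}}\to\Sh_{\wt\bG}(\sh{U})$ is defined over $E$ and is finite on each piece. A finitely supported function $\Phi:\wt\bH(\A)\backslash\wt\bG(\A)/\sh{U}\to\Z_p$ specifies a linear combination of the pieces. Let $Z_{\sh{U}}(\Phi)$ be its pushforward, which is a cycle of codimension $\frac{d+1}{2}$ on $\Sh_{\wt\bG}(\sh{U})$.

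\begin{lemma}\label{lem:theta}
  The map $Z_{\sh{U}}$ commutes with Hecke operators. For $\sh{U}'\subseteq\sh{U}$, the pushforward of $Z_{\sh{U}'}(\Phi)$ to level $\sh{U}$ is $Z_{\sh{U}}(\Tr\Phi)$, where $\Tr$ is the sum over $\sh{U}/\sh{U}'$.
\end{lemma}
\begin{proof}
  All the groups $K'$ are neat, and they meet the rational points of the centre of $\bG$ in the same group $\Gamma$. An element of $\bG(F)$ fixing a point of $\sh{D}_\bG\times\bG(\A)/K'$ has finite order modulo the centre, so it lies in $\Gamma$ by neatness. Hence if $(\gamma,\nu(\gamma))\in\wt\bH(F)$ fixes a point of $\sh{D}_\bH\times\wt\bG(\A)/\sh{U}$, then $\gamma\in\Gamma$. Moreover, $\nu(\gamma)$ lies in the finite group $\bT(F)\cap J$, so it is trivial, again by neatness. Such an element acts trivially at all the levels considered.

  It follows that $Y_{\sh{U}'}\to Y_{\sh{U}}$ is finite \'etale with fibres $\sh{U}/\sh{U}'$, which proves the second claim. If $\sh{U}'$ and $\sh{U}$ have the same factor $J$, then $\Sh_{\wt\bG}(\sh{U}')\to\Sh_{\wt\bG}(\sh{U})$ is also finite \'etale with fibres $\sh{U}/\sh{U}'$. The two covers then form a Cartesian square, so $Z$ commutes with pullback along them. It also commutes with translation by $\wt\bG(\A)$, by construction. The Hecke operator $[\sh{U}g\sh{U}]$ is the composite of translation by $g$, pullback from $g\sh{U}g^{-1}$ to $\sh{U}\cap g\sh{U}g^{-1}$, and pushforward to $\sh{U}$. This proves the first claim.
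\end{proof}

\subsection{\'Etale classes and Galois action}\label{ss:Galois}
Let $J[\m]\subseteq\bT(\A)$ be the image of $((\Or_F+\m\Or_E)\otimes\widehat{\Z})^\times$ under $z\mapsto z/\bar z$, and let $\sh{U}[\m]=K\times J[\m]$. At $\ell\in\mathscr{L}$, this level is $K^1$ if $\ell\mid\m$ and $K^0$ otherwise. For the datum $z\mapsto\bar z/z$, the reciprocity law gives $\Sh_\bT(J[\m])=\spec E[\m]$, and hence
\begin{equation}\label{eq:field}
  \Sh_{\wt\bG}(\sh{U}[\m])=\Sh_{\bG/E[\m]}.
\end{equation}
Pushforward from $\sh{U}[\m\ell]$ to $\sh{U}[\m]$ becomes the trace from $E[\m\ell]$ to $E[\m]$. The choice of $\lambda$ fixes the identification $\bT_{/F_\ell}\simeq\Gm$, normalized so that $\mathtt{T}$ acts as $\Fr_\lambda^{-1}$ when $\ell\nmid\m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Phi[1]$ be the indicator function of $\wt\bH(\A)\sh{U}[1]$, so that $Z_{\sh{U}[1]}(\Phi[1])$ is the special cycle. For each $\ell\in\mathscr{L}$, apply Corollary~\ref{cor:local} to the local factor $\Phi_\ell$ of $\Phi[1]$. The resulting function $\Phi'_\ell$ takes values in $\Z_p$, because $\ell\nmid p$. Define $\Phi[\m]$ by replacing $\Phi_\ell$ with $\Phi'_\ell$ at each $\ell\mid\m$. Then
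  \[
    \Tr\Phi[\m\ell]=\sh{H}_\ell(\mathtt{T})\cdot\Phi[\m].
  \]
  By Lemma~\ref{lem:theta}, the cycles $Z_{\sh{U}[\m]}(\Phi[\m])$ satisfy the same relation. Let $z_\m$ be their images under the continuous \'etale cycle class map \cite[\S 3]{Jan}, which commutes with pullback and pushforward along finite \'etale maps. Under \eqref{eq:field}, the relation becomes the one in the theorem.
\end{proof}

\begin{remark}
  \begin{enumerate}
    \item The Shimura datum on $\bT$ enters only through \eqref{eq:field} and the action of $\mathtt{T}$. For an arbitrary datum, the proof gives the relation with $\sh{H}_\ell(\mathtt{T})$ on $\Sh_\bG\times\Sh_\bT(J[\m])$.
    \item If $\Sh_\bH\to\Sh_\bG$ is defined only over a finite extension of $E$, the proof applies unchanged once both are regarded as $E$-schemes. This is the situation in the twisted Friedberg--Jacquet setting. There \cite[\S 4.4.3]{CFL} uses $\sh{L}^2$ at the places of type (FJ), which Corollary~\ref{cor:local} allows because it holds for every $\Phi$.
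  \end{enumerate}
\end{remark}

\begin{thebibliography}{Bou21b}

\bibitem[Bou21a]{BouSeed} R.~Boumasmoud, \emph{Seed relations for Eichler--Shimura congruences and Euler systems}, arXiv:2106.12527.

\bibitem[Bou21b]{BouNorm} R.~Boumasmoud, \emph{General horizontal norm compatible systems on unitary Shimura varieties}, arXiv:2106.12540.

\bibitem[CFL24]{CFL} L.~Cai, Y.~Fan and S.~Lai, \emph{Euler systems and relative Satake isomorphism}, arXiv:2410.18392.

\bibitem[Car79]{Car} P.~Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 111--155.

\bibitem[Del79]{Del} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 247--289.

\bibitem[GN10]{GN} D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. \textbf{10} (2010).

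\bibitem[GS23]{GS} A.~Graham and S.~W.~A.~Shah, \emph{Anticyclotomic Euler systems for unitary groups}, Proc. Lond. Math. Soc. \textbf{127} (2023).

\bibitem[Jan88]{Jan} U.~Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.

\bibitem[Kno94]{Knop} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[LS24]{LS} S.~Lai and C.~Skinner, \emph{Anti-cyclotomic Euler system of diagonal cycles}, preprint.

\bibitem[Loe19]{Loe} D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, arXiv:1909.09997.

\bibitem[LSZ22]{LSZ} D.~Loeffler, C.~Skinner and S.~L.~Zerbes, \emph{Euler systems for $\mathrm{GSp}(4)$}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Sak12]{Sak12} Y.~Sakellaridis, \emph{Spherical varieties and integral representations of $L$-functions}, Algebra Number Theory \textbf{6} (2012), arXiv:0905.4245.

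\bibitem[Sak13]{Sak13} Y.~Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. \textbf{135} (2013), arXiv:0905.4244.

\bibitem[Sak18]{Sak18} Y.~Sakellaridis, \emph{Inverse Satake transforms}, in: Geometric aspects of the trace formula, Simons Symposia, Springer, 2018.

\bibitem[SW22]{SW} Y.~Sakellaridis and J.~Wang, \emph{Intersection complexes and unramified $L$-factors}, J. Amer. Math. Soc. \textbf{35} (2022), arXiv:2009.03943.

\bibitem[Sha23]{ShahDescent} S.~W.~A.~Shah, \emph{Explicit Hecke descent for special cycles}, arXiv:2310.01677.

\bibitem[Sha24]{ShahZeta} S.~W.~A.~Shah, \emph{On constructing zeta elements for Shimura varieties}, arXiv:2409.03517.

\bibitem[TV16]{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016), arXiv:1407.2346.

\bibitem[Zha21]{Zhao} R.~Zhao, \emph{Special cycles on orthogonal Shimura varieties}, arXiv:2111.07475.

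\end{thebibliography}

\end{document}
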